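\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\Rg}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\fwt}{\mathsf{fwt}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\EXPS}{\mathsf{EXPSPACE}}
\newcommand{\Aone}{\mathsf{AEXP}_{\mathrm{poly}}}
\newcommand{\Atwo}{2\text{-}\mathsf{AEXP}_{\mathrm{exp}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

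\title[Divergent and 0-isolated weighted timed games]{Tight complexity bounds for divergent and 0-isolated weighted timed games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a weighted timed game, a controller tries to reach a target of a timed automaton at least cost, against an adversary. Busatto-Gaston, Monmege and Reynier proved that the value can be computed in divergent games and approximated in almost-divergent games. Both algorithms take triply-exponential time, and the known lower bound was $\EXP$. We close both gaps. Approximation is $\EXP$-complete, even in the larger class of 0-isolated games, whose approximability was open. The exact value problem of divergent games is complete for alternating doubly-exponential time with exponentially many alternations. In particular, it is $2$-$\NEXP$-hard and lies in $2$-$\EXPS$. Hardness holds with non-negative weights and a fixed number of clocks. For acyclic games we obtain completeness one exponential lower. The upper bounds extend to games with unbounded clocks.
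\end{abstract}

\maketitle

\section{Introduction}

A controller for a real-time system has to meet its goal whatever the environment does, and it should consume as little of some resource as it can. \emph{Weighted timed games} (WTGs) model this situation \cite{ABM04,BCFL04}. Two players move in a timed automaton whose edges have weights and whose locations charge a rate per time unit. Player $\Min$ wants to reach a target with a low total weight, and player $\Max$ opposes her. The best weight that she can guarantee is the \emph{value} of the game.

The value cannot be computed in general \cite{BBR05,BJM15}, and with weights of both signs it cannot even be approximated \cite{GO24}. Positive results for many clocks therefore restrict the game, usually through the cycles of its region abstraction. Busatto-Gaston, Monmege and Reynier \cite{BMR23} study two such restrictions. In a \emph{divergent} game, the weight of a cycle stays away from $0$. They prove that the value problem is then in $3$-$\EXP$ and is $\EXP$-hard. An \emph{almost-divergent} game may also have cycles of weight exactly $0$, provided that these only decompose into cycles of weight $0$. They approximate the value of such games in triply-exponential time. They leave open whether approximation is still possible when the proviso is dropped, which gives the class of \emph{0-isolated} games.

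We determine the complexity of all these problems (Table~\ref{tab:results}). Approximation drops to the known lower bound, and does so for all 0-isolated games. The exact problem is much harder than the known lower bound: it is complete for a class between $2$-$\NEXP$ and $2$-$\EXPS$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Problem & Games & In \cite{BMR23} & This article\\
\hline
Approximation & almost-divergent & $3$-$\EXP$ & $\EXP$-complete\\
Approximation & 0-isolated & open & $\EXP$-complete\\
Value & divergent & $3$-$\EXP$, $\EXP$-hard & $\Atwo$-complete\\
Value & acyclic & doubly-exponential time & $\Aone$-complete\\
\hline
\end{tabular}
\medskip
\caption{Results. The two alternating classes are defined in Section~\ref{sec:classes}.}
\label{tab:results}
\end{table}

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:results} states the results. Section~\ref{sec:cycles} bounds the error made by discretising a play, and Section~\ref{sec:approx} derives the approximation algorithm. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds for the value problem. Section~\ref{sec:unbounded} removes the hypothesis that clocks are bounded.

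\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted timed games}

We use the model of \cite{BMR23}. A WTG $\G$ has a finite set $L$ of locations, each owned by $\Min$ or $\Max$, a set of target locations, a set $\X$ of $n\geq1$ clocks, and an integer clock bound $M\geq 1$. An edge $e=(\ell,g,Y,\ell')$ has a set $Y\subseteq\X$ of clocks to reset and a guard $g$, which is a conjunction of comparisons between a clock and an integer at most $M$. Locations and edges have integer weights $\wt(\ell)$ and $\wt(e)$. The weight of a location is also called its rate. All integers are written in binary.

A \emph{configuration} is a pair $(\ell,\nu)$ with $\nu\in[0,M)^\X$. A \emph{move} from it consists of a delay $d\geq0$ and an edge $e=(\ell,g,Y,\ell')$ such that $\nu+d$ lies in $[0,M)^\X$ and satisfies $g$. The move is chosen by the owner of $\ell$, leads to $(\ell',(\nu+d)[Y:=0])$, and has weight $d\cdot\wt(\ell)+\wt(e)$. Targets have no outgoing edge, and every other configuration has a move.

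A target configuration $c$ has a \emph{final weight} $\fwt(c)$. On each region (see Section~\ref{sec:regions}), $\fwt$ is either constantly $+\infty$, constantly $-\infty$, or continuous and piecewise affine. It is given by the list of its rational pieces.

A \emph{play} is a sequence of moves. For a finite play $\rho$, we write $\wt(\rho)$ for the sum of the weights of its moves. The payoff of a play $\rho$ ending in a target configuration $c$ is $\wt(\rho)+\fwt(c)$, and the payoff of an infinite play is $+\infty$. The value $\Val(c)$ is the infimum, over the strategies of $\Min$, of the supremum of the payoffs of the maximal plays from $c$ that follow the strategy. At a non-target configuration $c$ of $\Min$ (respectively $\Max$), it satisfies
\begin{equation}\label{eq:bellman}
\Val(c)=\inf\ (\text{respectively }\sup)\ \{a+\Val(c')\mid \text{some move of weight $a$ leads from $c$ to $c'$}\}.
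\end{equation}

The \emph{value problem} asks whether $\Val(\ell,\mathbf 0)\leq\alpha$, for a given location $\ell$ and a rational $\alpha$. An \emph{$\eps$-approximation} of $\Val$ is a function that equals $\Val$ wherever one of the two is infinite, and is within $\eps$ of it elsewhere.

We fix an integer $w\geq1$ that bounds $M\max_\ell|\wt(\ell)|+\max_e|\wt(e)|$, the absolute values of the finite final weights, and their Lipschitz constants on regions for the norm $\|\cdot\|_\infty$. ``Exponential'' always means at most $2^{\poly(|\G|)}$. Thus $w$ can be chosen exponential.

\subsection{Related work}

Decidability for divergent games with non-negative weights is due to Bouyer, Cassez, Fleury and Larsen \cite{BCFL04}. Bouyer, Jaziri and Markey \cite{BJM15} allowed cycles of weight $0$. They proved that the value problem then becomes undecidable, and they approximated the value using refined regions. Both results were extended to arbitrary weights in \cite{BMR23}. The value problem is decidable with one clock \cite{MPR22}. With two clocks it is undecidable in general, and decidable for almost-divergent games \cite{GOVW25}. Vialard and Ouaknine \cite{VO26} recently approximated time-bounded games in $4$-$\EXP$. That class is incomparable with the classes studied here.

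Acyclic games were solved in doubly-exponential time in \cite{LMM02}. An exponential bound was claimed in \cite{ABM04}. The authors of \cite[Section~7.4]{BMR23} could not reproduce it, and left its validity open. With one clock, acyclic games are $\mathsf{PSPACE}$-complete \cite{FIS20}.

\subsection{Regions and the corner-point abstraction}\label{sec:regions}

For an integer $N\geq1$, two valuations lie in the same \emph{$1/N$-region} if they satisfy the same comparisons of $x$ and of $x-y$, for $x,y\in\X$, with multiples of $1/N$. There are at most $n!(2MN)^n$ such regions. For $N=1$ we simply speak of regions \cite{AD94}. The closure $\overline r$ of a $1/N$-region $r$ is a simplex of diameter at most $1/N$. Its vertices, at most $n+1$ in number, are the \emph{corners} of $r$. Their coordinates are multiples of $1/N$.

The graph $\Rg_N$ has the states $(\ell,r)$, where $r$ is a $1/N$-region. It has a transition from $(\ell,r)$ to $(\ell',r')$, labelled $(r'',e)$, whenever some move along $e$ starts in $r$, reaches $r''$ after its delay, and ends in $r'$. Such a move \emph{follows} the transition. We write $\Rg$ for $\Rg_1$. Cycles are non-empty and need not be simple, and SCC stands for strongly connected component.

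The \emph{corner-point abstraction} $\Gamma_N$ \cite{BBL08} is a finite game. Its states are the triples $(\ell,r,v)$, where $v$ is a corner of $r$, and they are owned by the owner of $\ell$. Consider a transition of $\Rg_N$ from $(\ell,r)$ to $(\ell',r')$, labelled $(r'',e)$, where $e$ resets $Y$. For each $d\geq0$ such that $v+d$ is a corner of $r''$, the game $\Gamma_N$ has a move that follows this transition. It leads from $(\ell,r,v)$ to $(\ell',r',(v+d)[Y:=0])$ and has weight $d\cdot\wt(\ell)+\wt(e)$. The final weight of a target $(\ell,r,v)$ is the limit at $v$ of $\fwt(\ell,\cdot)$ on $r$, rounded down to a multiple of $1/N$.

We write $\Val_N$ for the value of $\Gamma_N$, and $m$ for the number of states of $\Gamma_1$. The number $m$ is exponential. It is at least $n+1$, and at least the number of states of $\Rg$.

\begin{lem}[\cite{AD94,Pur00}, see {\cite[Lemma~2.17]{BMR23}}]\label{lem:follow}
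Let $\theta$ be a transition of $\Rg_N$ from $(\ell,r)$ to $(\ell',r')$. From every valuation of $r$, some move of $\G$ follows $\theta$. Every corner of $r$ is the source, and every corner of $r'$ is the destination, of some move of $\Gamma_N$ that follows $\theta$.
\end{lem}

A \emph{closed play} following a path of $\Rg$ is defined like a play following it, except that every region is replaced by its closure. Finite plays of $\G$ and of $\Gamma_N$ are closed plays. Every move of a closed play has weight in $[-w,w]$.

\begin{lem}\label{lem:convex}
Let $p$ be a finite path of $\Rg$. The closed plays following $p$ form a convex set on which $\wt$ is affine. The plays of $\G$ following $p$ form a dense convex subset of it. Every point in the closure of the first (respectively last) region of $p$ is the first (respectively last) valuation of a closed play following $p$.
\end{lem}
\begin{proof}
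Take as coordinates the first valuation and the delays. The plays following $p$ are the solutions of a system of linear inequalities, which is satisfiable by Lemma~\ref{lem:follow}. The closed plays are the solutions of the same system with strict inequalities relaxed. The last assertion holds for corners by Lemma~\ref{lem:follow}, hence for all points by convexity.
\end{proof}

\begin{thm}[\cite{BGHM17}]\label{thm:finite}
Consider a finite game with $k$ states, one target, and integer weights in $[-W,W]$. Its values can be computed in time polynomial in $k$ and $W$, and its finite values lie in $[-kW,kW]$. If no value is $-\infty$, an optimal finite-memory strategy of $\Min$ can be computed within the same bound.
\end{thm}

This applies to $\Gamma_N$ after multiplying all weights by $N$ and adding one fresh target. A finite final weight becomes a last move to that target, and an infinite one is simulated by a self-loop.

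\subsection{Complexity classes}\label{sec:classes}

The class $\Aone$ consists of the problems solved by alternating Turing machines in time $2^{\poly}$ with $\poly$ alternations. The class $\Atwo$ allows time $2^{2^{\poly}}$ and $2^{\poly}$ alternations. Both are closed under complement, and
\[
\NEXP\subseteq\Aone\subseteq\EXPS,\qquad 2\text{-}\NEXP\subseteq\Atwo\subseteq2\text{-}\EXPS .
\]
Hardness refers to polynomial-time reductions.

\begin{thm}[\cite{FR75,Ber80}]\label{thm:berman}
The truth of a first-order sentence of length $s$ over $(\mathbb R,+,<)$, with rational coefficients in binary, can be decided in alternating time $2^{\poly(s)}$ with $\poly(s)$ alternations.
\end{thm}

\section{Divergent and 0-isolated WTGs}\label{sec:results}

\begin{defi}[\cite{BMR23}]\label{def:classes}
A WTG is \emph{0-isolated} if every play following a cycle of $\Rg$ has its weight in $(-\infty,-1]\cup\{0\}\cup[1,+\infty)$. It is \emph{divergent} if, in addition, this weight is never $0$. It is \emph{acyclic} if its graph of locations has no cycle.
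\end{defi}

Almost-divergent games are 0-isolated by definition. The converse fails.

\begin{exa}\label{ex:mixed}
Take two clocks $x$ and $t$, and a location $\ell$ from which one of two loops is entered when $t=0$. The first loop waits at rate $1$ until $x=1$ and resets $x$. It then waits at rate $2$ until $t=1$, resets $t$, and returns to $\ell$. The second loop does the same at rates $-1$ and $-2$. Every location also has an unguarded edge to a target. If $x$ has value $\xi\in[0,1]$ in $\ell$, each loop restores this value, and the two loops have weights $1+\xi$ and $-(1+\xi)$. Plays that follow cycles therefore have weights $k(1+\xi)$ with $k\in\mathbb Z$, so the game is 0-isolated. It is not almost-divergent, since the two loops together form a cycle of weight $0$.
\end{exa}

Our first result improves and extends \cite[Theorem~3.9]{BMR23}.

\begin{thm}\label{thm:approx}
Given a 0-isolated WTG $\G$ with $n$ clocks and a rational $\eps\in(0,1]$, one can compute an $\eps$-approximation of $\Val$ on all configurations in time $2^{\poly(|\G|)}\,(1/\eps)^{O(n)}$. The problem is $\EXP$-hard, already for divergent games.
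\end{thm}

In particular, the values $+\infty$ and $-\infty$ can be detected in exponential time. The hardness part is known: detecting the value $+\infty$ amounts to solving a reachability timed game \cite{JT07}, see \cite[Section~3.1]{BMR23}.

Our second result closes the gap in \cite[Theorem~3.4]{BMR23}.

\begin{thm}\label{thm:value}
The value problem is $\Atwo$-complete for divergent WTGs, and $\Aone$-complete for acyclic WTGs. Both lower bounds hold for games with at most $14$ clocks, non-negative weights and final weight $0$.
\end{thm}

Hence the exponential bound claimed in \cite{ABM04} fails unless $\EXP=\NEXP$. The $2$-$\EXP$ bound derived from it for divergent games with non-negative weights \cite[Table~1]{BMR23} fails unless $2\text{-}\EXP=2\text{-}\NEXP$.

Let us outline the proofs. The algorithm of \cite{BMR23} partially unfolds the game. It uses $\Gamma_N$ on the parts made of cycles of weight $0$, and exact piecewise affine functions on the rest. We instead solve $\Gamma_N$ once, for the whole game. Example~\ref{ex:mixed} shows that a play and its discretisation can have very different weights, but that the error is small \emph{relative to the weight of the play}. We prove such a relative bound in every SCC, and show that it suffices.

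For Theorem~\ref{thm:value}, the upper bound comes from bounding the length of plays and applying Theorem~\ref{thm:berman}. For the lower bound, a game of depth $h$ checks $2^h$ steps of a Turing machine whose tape is stored in clock values.

\section{Cycles in a 0-isolated WTG}\label{sec:cycles}

In this section $\G$ is 0-isolated. By Lemma~\ref{lem:convex}, every cycle of $\Rg$ is of one of three kinds. It is \emph{positive} if all closed plays following it have weight at least $1$. It is \emph{negative} if they all have weight at most $-1$. It is a \emph{0-cycle} if they all have weight $0$. A single closed play thus determines the kind of a cycle. An SCC of $\Rg$ is \emph{mixed} if it contains both a positive and a negative cycle.

Two closed plays following the same path are \emph{$1/N$-close} if their corresponding valuations are at distance at most $1/N$, and their corresponding delays differ by at most $2/N$. The weights of corresponding moves then differ by at most $2w/N$. A play of $\G$ and a play of $\Gamma_N$ that follow the same path of $\Rg_N$ are $1/N$-close. Our goal is the following estimate, which does not depend on the length of the plays.

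\begin{prop}\label{prop:close}
Let $K=66m^4w^4$. Let $p$ be a path of $\Rg$ whose states, except possibly the last, lie in one SCC. If $\rho$ and $\rho'$ are $1/N$-close closed plays following $p$, then
\[
|\wt(\rho)-\wt(\rho')|\leq \frac KN\,\bigl(1+|\wt(\rho)|\bigr).
\]
\end{prop}

\subsection{SCCs with one sign}

\begin{lem}\label{lem:signed}
Let $S$ be an SCC that is not mixed, and let $\rho$ be a closed play following a path $p$ of $S$. Then $p$ is a concatenation of 0-cycles and of at most $m(|\wt(\rho)|+2mw+1)$ other transitions.
\end{lem}
\begin{proof}
By symmetry, assume that $S$ has no negative cycle. Every closed play in $S$ can be extended by fewer than $m$ moves so as to follow a cycle. Its weight is therefore at least $-mw$.

Write $p[i,j]$ for the factor of $p$ between positions $i$ and $j$. Start with $i=0$. Let $j\geq i$ be the last position such that $p[i,j]$ is empty or a 0-cycle, and \emph{mark} $j$. Unless $j$ is the end of $p$, repeat with $i=j+1$. This cuts $p$ into 0-cycles and single transitions, and there are fewer single transitions than marks.

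Suppose that two marked positions $j<j'$ carry the same state. Then $p[j,j']$ is not a 0-cycle, by the maximality of $j$, so it is positive. If some state is marked $h$ times, it follows that $\wt(\rho)\geq(h-1)-2mw$. Each of the at most $m$ states is thus marked at most $|\wt(\rho)|+2mw+1$ times.
\end{proof}

\subsection{Mixed SCCs}

Almost-divergent games have no mixed SCC \cite[Proposition~4.4]{BMR23}. The proof of that fact cancels a positive cycle of corners against a negative one. The same cancellation shows that a mixed SCC is very constrained.

\begin{lem}\label{lem:mixed}
Let $S$ be a mixed SCC.
\begin{enumerate}
\item At every state of $S$ there are a positive cycle and a negative cycle of length at most $5m^2w$.
\item Every path of $S$ is a prefix of a 0-cycle.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the subgraph of $\Gamma_1$ made of the states and moves that project into $S$, and let $C$ be a bottom SCC of it. By Lemma~\ref{lem:follow}, a path of $S$ starting in $s$ lifts to a path of $C$ from any state of $C$ above $s$. Since $S$ is strongly connected, $C$ has a state above every state of $S$.

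Lift a positive cycle of $S$ repeatedly, until the same corner occurs twice at its origin. This gives a cycle of $C$ of positive weight. Weights in $\Gamma_1$ are integers, so $C$ has a simple cycle of weight at least $1$. From any state $u$ of $C$, walk to this simple cycle, go around it $2mw+1$ times, and walk back to $u$. The result is a cycle at $u$ of positive weight and of length at most $2m+m(2mw+1)\leq5m^2w$. Its projection is a positive cycle of $S$. Negative cycles are obtained in the same way. This proves~(1).

For (2), lift the path to $C$ and complete it to a cycle $\gamma$ at some state $u$, of weight $a\in\mathbb Z$. If $a=0$, then $\gamma$ projects to a 0-cycle. Otherwise, take a cycle $\gamma'$ at $u$ whose weight $b$ has the opposite sign. Then $\gamma^{|b|}\gamma'^{\,|a|}$ has weight $0$, so it projects to a 0-cycle.
\end{proof}

\begin{lem}\label{lem:width}
If two closed plays $\rho$ and $\rho'$ follow the same path $p$ of a mixed SCC, then $|\wt(\rho')|\leq16m^3w^3(1+|\wt(\rho)|)$.
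\end{lem}
\begin{proof}
Let $q$ be a path of length less than $m$ from the last state of $p$ to its first state. Let $c$ be a negative cycle of length at most $5m^2w$ at the first state of $p$. Put
\[
k=\lfloor|\wt(\rho)|\rfloor+mw+2\leq3mw(1+|\wt(\rho)|).
\]
Any extension of $\rho$ along $qc^k$ has weight at most $|\wt(\rho)|+mw-k<0$. Hence $pqc^k$ is a negative cycle, and any extension of $\rho'$ along $qc^k$ also has negative weight. Therefore
\[
\wt(\rho')\leq(m+5m^2wk)\,w\leq16m^3w^3(1+|\wt(\rho)|).
\]
A positive cycle in place of $c$ gives the same bound for $-\wt(\rho')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
Suppose first that all of $p$ lies in one SCC $S$. We show that
\begin{equation}\label{eq:internal}
|\wt(\rho)-\wt(\rho')|\leq\frac{32m^4w^3}{N}\,(1+|\wt(\rho)|).
\end{equation}

If $S$ is not mixed, decompose $p$ by Lemma~\ref{lem:signed}. Both plays have weight $0$ on every 0-cycle, and every other transition contributes at most $2w/N$ to the difference. This gives~\eqref{eq:internal}.

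If $S$ is mixed, Lemma~\ref{lem:mixed} gives a path $q$ such that $pq$ is a 0-cycle. Two closed plays that follow $p$ and end in the same valuation can be extended along $q$ in the same way, so they have the same weight. The weight of a closed play following $p$ is thus a function $f$ of its last valuation. Let $r$ be the last region of $p$. By Lemma~\ref{lem:convex}, $f$ is defined on all of $\overline r$ and is affine. By Lemma~\ref{lem:width}, $|f|\leq16m^3w^3(1+|\wt(\rho)|)$ on $\overline r$.

Up to an additive constant, each barycentric coordinate of a point $\nu$ of the simplex $\overline r$ is $0$, $\pm\nu(x)$, or $\nu(x)-\nu(y)$ for some clocks $x,y$. It therefore changes by at most $2/N$ between the last valuations of $\rho$ and $\rho'$. There are at most $n+1\leq m$ such coordinates, and \eqref{eq:internal} follows.

Finally, a last transition that leaves $S$ changes $\wt(\rho)$ by at most $w$, and changes the difference by at most $2w/N$. The difference is then at most
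\[
\frac{32m^4w^3(1+w+|\wt(\rho)|)+2w}{N}\leq\frac KN\,(1+|\wt(\rho)|).\qedhere
\]
\end{proof}

\section{Approximating values}\label{sec:approx}

Let $\G$ be 0-isolated, and put $N_0=20mK$. A configuration $(\ell,\nu)$ of $\G$ and a state $(\ell,r,v)$ of $\Gamma_N$ are \emph{related} if $\nu\in r$. Let $\beta_N$ be the maximum of $1$ and of the absolute values of the finite values of $\Gamma_N$. The next proof copies strategies between the two games, as is done in \cite[Section~8.2]{BMR23} for games that only have 0-cycles.

\begin{prop}\label{prop:compare}
Let $N\geq N_0$, and let $c$ and $u$ be related. If one of $\Val(c)$ and $\Val_N(u)$ is infinite, then they are equal. Otherwise $|\Val(c)-\Val_N(u)|\leq10mK\beta_N/N$.
\end{prop}
\begin{proof}
Put $\eta=K/N\leq1/(20m)$ and $\beta=\beta_N$. The \emph{height} of an SCC of $\Rg$ is the largest number of SCCs visited by a path starting in it. It is at most $m$. We prove the statement in SCCs of height $h$, with error $10h\eta\beta$, by induction on $h$.

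At a target, infinite final weights agree, and finite ones differ by at most $(w+1)/N\leq\eta$. Now let $S$ be an SCC of height $h$ that is not a target, and put $D=10(h-1)\eta\beta\leq\beta$. The \emph{exit} of a play is its first configuration or state outside $S$. By induction, the statement holds at exits with error $D$. In particular, finite values of exits lie in $[-2\beta,2\beta]$ in both games.

Let $\G_1$ and $\G_2$ be the games $\G$ and $\Gamma_N$, in either order, and let $V_1$ and $V_2$ be their values.

\begin{claim}
Let $c_1$ and $c_2$ be related positions of $\G_1$ and $\G_2$ in $S$. For every real $b>V_1(c_1)$,
\[
V_2(c_2)\leq b+D+\eta(1+|b|+2\beta).
\]
\end{claim}

To prove the claim, take a strategy of $\Min$ in $\G_1$ that guarantees a payoff at most $b$. Every play following it leaves $S$, with some weight $a_1$ and at some exit $e_1$, and then $a_1+V_1(e_1)\leq b$.

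In $\G_2$, $\Min$ maintains a shadow play of $\G_1$ that follows the same path of $\Rg_N$ as the actual play. She copies the moves of $\Max$ into the shadow play, and she copies the moves of her strategy into the actual play. Both are possible by Lemma~\ref{lem:follow}. The actual play then leaves $S$ with some weight $a_2$, at an exit $e_2$ related to $e_1$. By Proposition~\ref{prop:close}, $a_2\leq\varphi(a_1)$, where $\varphi(a)=a+\eta(1+|a|)$. The function $\varphi$ is increasing, because $\eta<1$.

If $V_1(e_1)=-\infty$, then $V_2(e_2)=-\infty$. Otherwise $y=V_1(e_1)$ is finite, and
\[
a_2+V_2(e_2)\leq\varphi(b-y)+y+D\leq b+D+\eta(1+|b|+2\beta).
\]
In both cases, $\Min$ continues from $e_2$ with a strategy that is close enough to optimal. This proves the claim.

The claim shows that $V_1(c_1)<+\infty$ implies $V_2(c_2)<+\infty$. Letting $b$ tend to $-\infty$, it also shows that $V_1(c_1)=-\infty$ implies $V_2(c_2)=-\infty$. By symmetry, infinite values agree.

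Suppose that both values are finite, and let $\delta$ be their distance. Both have absolute value at most $\beta+\delta$. Apply the claim with $b$ tending to the smaller of the two. We get $\delta\leq D+\eta(4\beta+\delta)$, and therefore
\[
\delta\leq D+\frac{\eta(D+4\beta)}{1-\eta}\leq D+10\eta\beta=10h\eta\beta.\qedhere
\]
\end{proof}

The bound on $\beta_N$ given by Theorem~\ref{thm:finite} grows with $N$. We remove this dependence by applying the proposition twice. Let $k$ be the number of states of $\Gamma_{N_0}$, and put $B=2(k+1)w$. Both $N_0$ and $B$ are exponential.

\begin{prop}\label{prop:rate}
All finite values of $\G$ lie in $[-B,B]$. For every $N\geq N_0$, the finite values of related positions of $\G$ and $\Gamma_N$ differ by at most $N_0B/N$.
\end{prop}
\begin{proof}
The error in Proposition~\ref{prop:compare} equals $N_0\beta_N/(2N)$, which is at most $\beta_N/2$. By Theorem~\ref{thm:finite}, $\beta_{N_0}\leq B/2$. The case $N=N_0$ thus bounds the finite values of $\G$ by $3B/4$. Now let $N\geq N_0$ be arbitrary. Every state of $\Gamma_N$ is related to some configuration, so $\beta_N\leq B+\beta_N/2$. Hence $\beta_N\leq2B$.
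\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Take $N=N_0\lceil B/\eps\rceil$. The game $\Gamma_N$ has at most $(n+1)|L|\,n!(2MN)^n$ states, and its weights are multiples of $1/N$ in $[-w,w]$. By Theorem~\ref{thm:finite}, we can solve it in time $2^{\poly(|\G|)}(1/\eps)^{O(n)}$. For each location $\ell$ and each $1/N$-region $r$, output $\Val_N(\ell,r,v)$, where $v$ is any corner of $r$. This is an $\eps$-approximation by Propositions~\ref{prop:compare} and~\ref{prop:rate}.
\end{proof}

\begin{rem}[Strategy synthesis]
Suppose that no configuration has value $-\infty$. Let $\Min$ copy an optimal strategy of $\Gamma_N$ as in the claim, restarting it whenever the play enters a new SCC. The same induction, with $b$ equal to the value in $\Gamma_N$, shows that she guarantees $\Val_N+N_0B/N$. A $2\eps$-optimal strategy is thus computed within the time bound of Theorem~\ref{thm:approx}. Previously, triply-exponential time was needed for divergent games \cite[Theorem~10.1]{BMR23}.
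\end{rem}

\section{Deciding the value problem}\label{sec:upper}

Let $\G$ be divergent, and let $Z$ be the set of its configurations of value $-\infty$. By Proposition~\ref{prop:compare}, $Z$ is a union of states of $\Rg_{N_0}$, and it can be computed in exponential time.

Let $V_i$ be the value of the following variant of $\G$. The play stops with payoff $-\infty$ when it reaches $Z$. It has payoff $+\infty$ if it reaches neither $Z$ nor a target within $i$ moves. An exponential horizon is already obtained in \cite[Section~9]{BMR23}. We give a short direct proof.

\begin{lem}\label{lem:horizon}
Let $J=m(4B+2mw+2)$ and $H=m(J+2)$. Then $V_H=\Val$.
\end{lem}
\begin{proof}
By \eqref{eq:bellman} and induction on $i$, we have $V_i\geq\Val$. For the converse, it suffices to consider a configuration $c$ of finite value. Let $0<\delta\leq1$.

From any configuration of value less than $+\infty$, $\Min$ can force the play to a target whose final weight is less than $+\infty$. These targets form a union of regions. So by Lemma~\ref{lem:follow} she can play an attractor strategy of the finite graph $\Rg$. It takes at most $m$ moves and has payoff at most $(m+1)w\leq B$.

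From $c$, $\Min$ plays in two phases. In the first phase, if the $i$-th move is hers, she chooses it within $\delta2^{-i}$ of the infimum in~\eqref{eq:bellman}. Every prefix $\rho$, ending in a configuration $c'$, then satisfies
\[
\wt(\rho)+\Val(c')\leq\Val(c)+\delta .
\]
If the play reaches $Z$ or a target during this phase, its payoff is at most $\Val(c)+\delta$. If the weight of the prefix drops below $-2B$, she enters the second phase and plays the attractor strategy. The payoff is then at most $-B\leq\Val(c)$.

While the first phase lasts, all prefixes have their weight in $[-2B,2B+1]$, by Proposition~\ref{prop:rate}. All factors thus have weight at most $4B+1$ in absolute value. The game has no 0-cycle, and hence no mixed SCC by Lemma~\ref{lem:mixed}. By Lemma~\ref{lem:signed}, the first phase makes at most $J$ moves within each SCC. It therefore lasts at most $m(J+1)$ moves, and the whole play lasts at most $H$ moves. Hence $V_H(c)\leq\Val(c)+\delta$.
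\end{proof}

\begin{proof}[Proof of the upper bounds of Theorem~\ref{thm:value}]
Number the locations, and represent a configuration by $n+1$ real variables. The following predicates are definable over $(\mathbb R,+,<)$:
\begin{itemize}
\item $\mathrm{Max}(c)$: the configuration $c$ belongs to $\Max$;
\item $\mathrm{Move}(c,c',a)$: some move of weight $a$ leads from $c$ to $c'$;
\item $\Psi_0(c,b)$: either $c\in Z$, or $c$ is a target and $\fwt(c)\leq b$.
\end{itemize}
Let $\Psi_{i+1}(c,b)$ be the formula
\begin{multline*}
\Psi_0(c,b)\ \vee\ \exists c_1,a_1\,\Bigl[\mathrm{Move}(c,c_1,a_1)\ \wedge\\
\forall c_2,a_2\,\Bigl(\mathrm{Move}(c,c_2,a_2)\wedge\bigl(\mathrm{Max}(c)\vee(c_2,a_2)=(c_1,a_1)\bigr)\rightarrow\Psi_i(c_2,b-a_2)\Bigr)\Bigr].
\end{multline*}
By induction, $\Psi_i(c,b)$ states that $\Min$ can guarantee a payoff at most $b$ in the variant with horizon $i$. By Lemma~\ref{lem:horizon}, $\Val(c)\leq\alpha$ holds if and only if $\Psi_H(c,\alpha+\delta)$ holds for all $\delta>0$. The formula $\Psi_i$ occurs only once in $\Psi_{i+1}$, so this sentence has exponential length. Theorem~\ref{thm:berman} then places the problem in $\Atwo$.

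In an acyclic game, we can take $H=|L|$ and omit $Z$. The sentence has polynomial length, and the problem is in $\Aone$.
\end{proof}

\section{Hardness of the value problem}\label{sec:lower}

We first simulate an alternating machine by a game on real registers, and then implement this game as a WTG. The first step uses the halving recursion of Savitch \cite{Sav70}, which also underlies the lower bounds for real addition \cite{FR74,Ber80}. The second step stores numbers in clocks and reads them through rates, as in the undecidability proofs of \cite{BBR05,BBM06,BJM15}.

\subsection{Encoding a machine}

Fix a language in $\Atwo$ and an input word. In polynomial time we build a one-tape alternating machine that starts on a blank tape and accepts if and only if the word is in the language. It does so by first writing the word on its tape. We may assume that every non-halting configuration has two successors, numbered $0$ and $1$. We may also assume that every computation has at most $T=2^h$ steps and at most $A$ maximal blocks of states of the same type. Here $h$ and $A$ are exponential in the length of the word. For a language in $\Aone$, they are polynomial.

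Let $\tau\in\{\exists,\forall\}$. A \emph{$\tau$-step} with bit $b$ replaces a non-halting configuration of type $\tau$ by its successor number $b$, and leaves every other configuration unchanged. For $s\in\{0,1\}^T$, let $F_\tau(C,s)$ be the result of $T$ such steps from $C$, with the bits of $s$.

A configuration $C$ is accepting if and only if $F_\exists(C,s)$ is accepting for some $s$. It is also accepting if and only if $F_\forall(C,s)$ is accepting for all $s$. Applying $F_\exists$ and then $F_\forall$, and doing so $A$ times, leads from the initial configuration to a halting one.

Number the states $0,\dots,Q-1$ and the letters $0,\dots,g-1$, so that the initial state and the blank have number $0$. We use the standard encoding of an infinite word $s_1s_2\cdots$ by the real $\sum_i2s_i(2g)^{-i}$. Its first letter is $s$ if and only if this real lies in $[\frac{2s}{2g},\frac{2s+1}{2g}]$. Removing a given first letter and prepending a given letter are affine maps.

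A vector of $[0,1]^4$ \emph{represents} a configuration with state $q$ if its first coordinate is $q/Q$ and its next two coordinates encode the two halves of the tape. The fourth coordinate $\sigma$ is arbitrary, and will supply the bits. The zero vector represents the initial configuration.

Define a relation $R_\tau\subseteq[0,1]^4\times[0,1]^4$ as a union of closed polytopes. There is one polytope for each state, each pair of first letters of the two halves of the tape, and each bit $b$. It tests the state and the two letters, applies the affine map of the corresponding $\tau$-step, and requires $\sigma'=2\sigma-b$. This union has polynomial size.

Let $x$ represent $C$, with fourth coordinate $\sigma$, and write $R_\tau^T$ for the $T$-fold composition of $R_\tau$. The vectors $z$ with $(x,z)\in R_\tau^T$ represent exactly the configurations $F_\tau(C,s)$ such that $s$ is a prefix of a binary expansion of $\sigma$. Every $\sigma\in[0,1]$ has such a prefix. Moreover, each $s\in\{0,1\}^T$ is the only such prefix for $\sigma=0.s1$, written in binary. Consequently, for any property $P$ of configurations,
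\begin{equation}\label{eq:round}
\tau\, s\in\{0,1\}^T:\ P(F_\tau(C,s))
\quad\Longleftrightarrow\quad
\tau\,\sigma\in[0,1]\ \ \exists z:\ (x,z)\in R_\tau^T\wedge P(z),
\end{equation}
where $\tau$ is read as a quantifier, and $P(z)$ refers to the configuration represented by $z$.

\subsection{A game on registers}

The game uses twelve registers with values in $[0,1]$, all initially $0$. They form three blocks of four registers, named $x$, $y$ and $z$.

\smallskip\noindent\textbf{Main loop.} Repeat the following $A$ times, each time for $\tau=\exists$ and then for $\tau=\forall$.
\begin{enumerate}
\item The fourth register of $x$ is overwritten, by $\Min$ if $\tau=\exists$ and by $\Max$ if $\tau=\forall$.
\item $\Min$ overwrites the block $z$.
\item $\Max$ either jumps to $\mathrm{Check}_\tau$, or exchanges the names of $x$ and $z$ and continues.
\end{enumerate}
After the loop, test whether the first register of $x$ encodes an accepting halting state.

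\smallskip\noindent\textbf{$\mathrm{Check}_\tau$.} Repeat the following $h$ times: $\Min$ overwrites the block $y$, and then $\Max$ exchanges the name of $y$ with that of $x$ or with that of $z$. After the loop, test whether $(x,z)\in R_\tau$.

\smallskip\noindent\textbf{Tests.} Each test concerns a finite union of polytopes, defined by inequalities $f\leq0$ in which $f$ is affine with integer coefficients. $\Min$ picks a polytope and $\Max$ picks one of its inequalities. The game then ends with payoff $f$, evaluated at the current registers.

\begin{lem}\label{lem:registers}
At every control point, the value of the register game is a continuous function of the registers. Its initial value is at most $0$ if and only if the machine accepts.
\end{lem}
\begin{proof}
The game has finite depth. Its values are obtained from affine functions by finite minima and maxima, and by infima and suprema over $[0,1]$. All these operations preserve continuity, so all infima are attained. We may therefore evaluate the statement ``the value is at most $0$'' by reading the choices of $\Min$ as existential quantifiers and those of $\Max$ as universal quantifiers.

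A test has value at most $0$ exactly when the tested condition holds. By induction on $j$, $\mathrm{Check}_\tau$ with $j$ iterations left has value at most $0$ exactly when $(x,z)\in R_\tau^{2^j}$. Steps (1) to (3) thus express the right-hand side of~\eqref{eq:round}, where $P$ states that the rest of the main loop has value at most $0$. The result follows by backward induction along the main loop.
\end{proof}

\subsection{Implementation as a WTG}

We use one clock for each register, written $\xi_1,\dots,\xi_{12}$, and two further clocks $t$ and $u$. The current names of the three blocks are stored in the location. Time is divided into \emph{rounds} of length $1$. At the start of a round, $t=0$ and the clocks $\xi_i\in[0,1)$ hold the values of the registers. By the continuity in Lemma~\ref{lem:registers}, excluding the register value $1$ changes no infimum or supremum.

Apart from the escape edges introduced below, all guards include $t\leq1$ and $\xi_i\leq1$ for all $i$. A \emph{wrap} of $\xi_i$ is an edge that requires $\xi_i=1$ and resets $\xi_i$. A \emph{tick} is an edge that requires $t=1$ and $\xi_i<1$ for all $i$, and resets $t$. Unless stated otherwise, every non-target location has a wrap self-loop for each register, and all weights are $0$.

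Consider a register that is not overwritten during a round. The guards force it to be wrapped exactly once, at time $1-\xi_i$. It therefore has its old value again at the next tick.

Let $C$ bound the absolute values of all coefficients that occur in tests. The instructions are implemented as follows.
\begin{itemize}
\item A \emph{finite choice} is a location of the choosing player, with one tick for each option.
\item To \emph{overwrite} $\xi_i$, we use two locations of the choosing player. An edge from the first to the second requires $t>0$ and resets $\xi_i$, and a tick leaves the second. If this edge is taken at time $d\in(0,1]$, the new value is $1-d$.
\item The \emph{payoff} $f=f_0+\sum_if_i\xi_i$ takes twelve rounds. Round $i$ uses two locations of $\Min$, with rates $C$ and $C+f_i$. In the first one, the wrap of $\xi_i$ is not a self-loop but leads to the second one, which is left by a tick. This round has weight $C(1-\xi_i)+(C+f_i)\xi_i=C+f_i\xi_i$. The last tick has weight $C+f_0$ and leads to the target. The total weight is $13C+f$.
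\end{itemize}

The clock $u$ counts iterations. It is reset only on entering $\mathrm{Check}_\tau$. An iteration of the main loop takes $12$ rounds, and an iteration of $\mathrm{Check}_\tau$ takes $5$. The ticks that end an iteration compare $u$ with $12A$ or $5h$, respectively, to decide whether to loop again. We put $M=12A+5h+20$, which exceeds the duration of every execution. These constants have polynomially many bits.

Let $\alpha=13C$. To rule out deadlocks, we give every non-target location an \emph{escape edge} to the target, with guard $u<M$. Its weight is $0$ in locations of $\Max$ and $\alpha+1$ in locations of $\Min$. All weights are non-negative, and $\Max$ never moves once some weight has been accumulated. Hence an escape of $\Max$ gives payoff $0$, while an escape of $\Min$ gives payoff at least $\alpha+1$. Neither affects whether the value is at most $\alpha$.

\begin{proof}[Proof of the lower bounds of Theorem~\ref{thm:value}]
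The WTG above has polynomial size, $14$ clocks and non-negative weights. By Lemma~\ref{lem:registers}, its initial value is at most $\alpha$ if and only if the machine accepts.

It remains to show that it is divergent. Every cycle of locations contains a wrap or a tick, and none resets $u$. Suppose that $\Rg$ had a cycle. By Lemma~\ref{lem:follow}, some play would follow this cycle forever. At least one time unit elapses between two uses of the same wrap or tick, so $u$ would exceed $M$. This is impossible. Thus $\Rg$ has no cycle, and the game is divergent. This proves $\Atwo$-hardness.

When $h$ and $A$ are polynomial, we can unroll both loops. A round contains at most twelve wraps, so we can also unroll the self-loops, using thirteen copies of each location. The resulting game is acyclic and has polynomial size. This proves $\Aone$-hardness.
\end{proof}

\section{Unbounded clocks}\label{sec:unbounded}

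It is not known whether clocks can be assumed bounded in arbitrary turn-based WTGs, and \cite{BMR23} makes this a hypothesis. For our classes it can be removed. In this section valuations range over $\mathbb R_{\geq0}^\X$, the integer $M$ only bounds the constants in guards, and final weights are $0$. The graph $\Rg$ is the region graph of \cite{AD94}, which does not distinguish between clock values above $M$. Definition~\ref{def:classes} applies unchanged.

\begin{prop}
The upper bounds of Theorems~\ref{thm:approx} and~\ref{thm:value} hold for games with unbounded clocks.
\end{prop}
\begin{proof}
For acyclic games, the proof in Section~\ref{sec:upper} does not use the bound on clocks. So let $\G$ be 0-isolated. We identify configurations that differ only in clock values above $M$, as they have the same value.

Call a move \emph{long} if all clocks exceed $M$ after its delay. All long moves along an edge $e$ lead to the same configuration $c_e$, and their delay can be increased at will. Call a long move \emph{greedy} if it starts in a location of $\Max$ with positive rate, or in a location of $\Min$ with negative rate. Restricting the other moves to delays at most $M+1$ changes no value.

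The greedy moves of $\Max$ along $e$ are together worth $-\infty$ if $\Val(c_e)=-\infty$, and $+\infty$ otherwise. Those of $\Min$ are worth $+\infty$ if $\Val(c_e)=+\infty$, and $-\infty$ otherwise. Once we know which case holds, we can \emph{settle} $e$, by redirecting its greedy moves to a target with that final weight. This changes no value.

Let $\G'$ be obtained by settling some edges and restricting \emph{all} delays to at most $M+1$. It differs from a game with the values of $\G$ only in the restriction on unsettled greedy moves. We turn $\G'$ into a game with clock bound $2M+2$. To do so, we record in the location which clocks exceed $M$, reset these clocks on every edge, and measure delays with one more clock.

The configurations that represent configurations of $\G$ form a union of regions that is closed under moves, and we apply Sections~\ref{sec:cycles} to~\ref{sec:upper} to this set only. Its cycles project to cycles of $\Rg$, so $\G'$ is 0-isolated, and it is divergent if $\G$ is. The number of locations and edges is now exponential, but $m$ and $w$ remain exponential in $|\G|$. The complexity bounds are therefore unchanged. It remains to settle all edges in exponential time.

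We treat the SCCs $S$ of $\Rg$ from the bottom up. Suppose that every edge $e$ with $c_e$ strictly below $S$ is settled. Then $\G$ and $\G'$ have the same values below $S$, and the finite ones are bounded. If no greedy move stays within $S$, the two games also agree on $S$.

Suppose that a greedy move of $\Max$ stays within $S$. Then $S$ has no negative cycle. Otherwise, a cycle through this move and through enough copies of the negative cycle would carry a play of negative weight. Increasing the greedy delay would then give a play of weight $1/2$. It follows that no greedy move of $\Min$ stays within $S$, and that the weights of plays in $S$ are bounded from below. Hence, in both games, a configuration of $S$ has value $-\infty$ if and only if $\Min$ can force an exit of value $-\infty$. This condition does not depend on the restriction on delays. Applying Theorem~\ref{thm:approx} to $\G'$ thus lets us settle the edges whose greedy moves stay within $S$.

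Dually, suppose that a greedy move of $\Min$ stays within $S$. Then $S$ has no positive cycle, and the weights of plays in $S$ are bounded from above. In both games, a value is less than $+\infty$ if and only if $\Min$ can force an exit of value less than $+\infty$. Again we can settle these edges.

The two games now agree on $S$. One more application of Theorem~\ref{thm:approx} settles the remaining edges $e$ with $c_e$ in $S$.
\end{proof}

\section{Conclusion}

In 0-isolated games, approximating the value has the same complexity as solving a timed game without weights, and one finite game suffices to do it. Comparing the value with a threshold is far harder, already in divergent games with non-negative weights.

We have not settled whether the value of \emph{every} WTG with non-negative weights can be approximated. The negative result of \cite{GO24} uses weights of both signs. Our method does not apply either, since the proof of Proposition~\ref{prop:close} breaks down when cycles can have arbitrarily small positive weights. We have also not tried to minimise the number of clocks in Theorem~\ref{thm:value}, and it would be interesting to know how few suffice.

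\end{document}
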